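# A short forward proof of the Barbour–Reinert epidemic curve theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour and Reinert proved that a general stochastic epidemic, started by one infective in a large population, follows the Kermack–McKendrick curve up to a random time shift. We give a short proof. Two variance estimates show that the epidemic nearly solves the Kermack–McKendrick equation, and one integration shows that the equation is stable over the whole growth phase. The only substantial result quoted is the classical limit theorem for a supercritical branching process, which is already needed to define the limit curve. The proof also removes the original density, support and moment conditions on the contact times. A truncation weakens the second moment condition on the number of contacts to the Kesten–Stigum condition.

## 1. The theorem

### The model

Let $\xi$ be a point process on $(0,\infty)$, with multiple points allowed, and let $m$ be its intensity measure. Write $\xi(t)$ and $m(t)$ for their masses on $(0,t]$, and put $\nu=\xi(\infty)$. We always assume

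$$
1<\mu:=\mathbb E\nu<\infty,\qquad m\text{ is non-lattice}. \tag{H}
$$

Define $\lambda>0$, $m_*$ and $Z$ by

$$
\int e^{-\lambda v}\,m(dv)=1,\qquad m_*=\lambda\int ve^{-\lambda v}\,m(dv),\qquad Z=\int e^{-\lambda v}\,\xi(dv).
$$

In a population of size $N\ge2$, one individual is infected at time $0$. An individual infected at time $b$ makes contacts at the times $b+v$, where $v$ runs through its own independent copy of $\xi$. Each contact goes to an independent, uniformly chosen member of the population, who becomes infected if still susceptible. Let $I_N(t)$ be the total number infected by time $t$, with $I_N(t)=0$ for $t<0$, and let $S_N=N-I_N$.

As in Barbour and Reinert [5], we couple the epidemic to a branching process by the construction of Ball and Donnelly [1, 2]. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. Particle $1$ is born at time $b_1=0$. Particle $k$, born at time $b_k$, has children at the times $b_k+v$ for $v$ in $\xi_k$.

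Particles are numbered in order of birth: particle $k$ is the earliest unnumbered child of particles $1,\dots,k-1$, with ties broken by a fixed rule. If there is no such child, put $b_k=\infty$. Thus $b_k$ and the parent of $k$ are determined by $\xi_1,\dots,\xi_{k-1}$. Let $B(t)$ be the number of particles born by time $t$.

Give particle $k$ the label $L_k=\lceil NV_k\rceil$, where the $V_k$ are uniform on $(0,1)$ and independent of each other and of the $\xi_j$. Define recursively:

- a particle is a *contact* if it is particle $1$ or its parent is a case;
- a contact is a *case* if no earlier case has the same label.

The cases form the epidemic, with labels naming the individuals infected. So $I_N(t)$ is the number of cases born by time $t$, and $I_N\le B$.

### The classical input

**Branching limit theorem** (Nerman [14, Section 3 and Theorem 5.4], building on Doney [9]). *Assume (H) and $\mathbb E[Z\log^+Z]<\infty$. Then, as $t\to\infty$,*

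$$
e^{-\lambda t}B(t)\to W\quad\text{a.s. and in }L^1,\qquad \mathbb EW=1/m_*,\qquad \{W=0\}=\{B(\infty)<\infty\}\ \text{a.s.} \tag{1}
$$

Since $B$ is non-decreasing and vanishes at negative times, (1) implies

$$
\kappa:=\sup_t e^{-\lambda t}\,\mathbb EB(t)<\infty. \tag{2}
$$

Let $\widehat W$ be the limit in (1) when $\xi$ is replaced by a Poisson process of intensity $m$. Put

$$
f(x)=1-\mathbb E e^{-m_*x\widehat W}\quad(x\ge0),\qquad \hat s(u)=1-f(e^u)=\mathbb E\exp\{-\widehat We^um_*\}.
$$

### Statement

Let $\tau_N=\inf\{t:B(t)\ge\lfloor\sqrt N\rfloor\}$. On $\{\tau_N<\infty\}$ put

$$
D_N=\sup_{u\in\mathbb R}\Big|N^{-1}S_N\big(\tau_N+\lambda^{-1}\{\tfrac12\log N+u\}\big)-\hat s(u)\Big|,
$$

and put $D_N=0$ otherwise.

**Theorem.** *Assume (H) and $\mathbb E[Z\log^+Z]<\infty$. Then the following hold as $N\to\infty$.*

**(a)** *In probability,*

$$
\Delta_N:=\sup_{t\in\mathbb R}\big|N^{-1}I_N(t)-f(We^{\lambda t}/N)\big|\to0 .
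$$

**(b)** *We have $\delta_N:=\mathbb ED_N\to0$. Moreover, for any $\sigma$-fields $\mathcal H_N$ there are events $\widetilde A_N\in\mathcal H_N$ with $\mathbb P(\widetilde A_N^c)\le\sqrt{\delta_N}$ such that, for every $\varepsilon>0$,*

$$
\mathbb P(D_N>\varepsilon\mid\mathcal H_N)\le\sqrt{\delta_N}/\varepsilon\qquad\text{a.s. on }\widetilde A_N .
$$

Since $Z\le\nu$, the moment hypothesis holds whenever $\mathbb E\nu^2<\infty$.

The main theorem of [5], Theorem 2.8, is part (b) with $\mathcal H_N$ equal to their $\mathcal F^+_{\tau_N}$. That $\sigma$-field records the process up to $\tau_N$, including whether $\tau_N<\infty$, and the contact histories of the individuals not yet infected. Their measure $\mu G$ is our $m$. On $\{W>0\}$, substituting $t=\lambda^{-1}(\log N-\log W+u)$ in (a) gives their alternative formulation (1.6).

### Previous results

Barbour and Reinert assume (H) and $\mathbb E\nu^2<\infty$. They also assume that $m$ has a finite second moment, that its support is an interval, and that it dominates a positive continuous density there. If the interval is unbounded, this density must have a polynomial lower bound. This excludes exponential tails, and hence the Markovian SIR and SEIR models, as noted for SEIR in [10].

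Their proof grows the epidemic to size $\sqrt N$ and then grows backward processes of potential infectors from one or two sampled individuals. It couples these to branching processes using empirical distribution bounds and quantile transforms, and controls repeated labels in both directions. It concludes with stable age distributions, Poisson approximation for the collisions, and a second moment argument. I know of no other proof for this model.

Bhamidi, van der Hofstad and Komjáthy [6] use the same forward–backward scheme on the configuration model. Forien, Pang and Pardoux [11], and Duchamps, Foutel-Rodier and Schertzer [10], prove laws of large numbers for general epidemics in which a positive fraction of the population is initially infected. Forward proofs of random time shifts are known for Markov population processes [3, 4] and for Aldous' gossip process [7].

### What is new

The main contribution is the proof. It compares the epidemic directly with the randomly shifted limit curve, through one inequality valid at all times. It uses no backward exploration, collision analysis or age distributions. The epidemic and the branching process need to agree only on fixed time intervals, with no rate of convergence.

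The hypotheses are also weaker. All the extra conditions on $m$ disappear, and $\mathbb E\nu^2<\infty$ is replaced by the usual condition for $W$ to be non-degenerate.

The individual tools have precedents. Writing an epidemic as an integral equation plus centred noise is standard; see, for example, [11]. The coupon collector view of repeated contacts appears in [8]. The functional $H_N$ in Step 3 is a form of Fisher's reproductive value, and its use is modelled on the weighted $L^1$ contraction for linear renewal equations [13]. The identity in Step 1 is classical and is noted in [5] after the main proof. No result of [5] is used.

Section 2 gives the complete proof when $\mathbb E\nu^2<\infty$, which already covers the theorem of [5]. Section 3 removes that assumption.

## 2. Proof when $\mathbb E\nu^2<\infty$

The letter $K$ denotes constants depending only on the law of $\xi$. Write

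$$
(m*y)(t)=\int y(t-v)\,m(dv),\qquad \phi_N(x)=N(1-e^{-x/N}).
$$

The function $\phi_N$ is $1$-Lipschitz on $[0,\infty)$. The Kermack–McKendrick equation [12] for the cumulative number infected is $y=\phi_N(m*y)$.

### Step 1. The limit curve solves the equation exactly

Splitting the branching process at its first generation gives $\widehat W=\sum_je^{-\lambda v_j}\widehat W_j$. Here the $v_j$ form a Poisson process of finite intensity $m$, and the $\widehat W_j$ are independent copies of $\widehat W$, independent of the $v_j$. The exponential formula for Poisson processes gives

$$
1-f(x)=\exp\Big\{-\int f(xe^{-\lambda v})\,m(dv)\Big\}. \tag{3}
$$

The function $f$ is continuous and non-decreasing. Since $m_*\mathbb E\widehat W=1$, we have $0\le f(x)\le x$, and $f(x)/x\to1$ as $x\downarrow0$. Hence $Y_N(t):=Nf(We^{\lambda t}/N)$ satisfies

$$
Y_N=\phi_N(m*Y_N),\qquad 0\le Y_N(t)\le We^{\lambda t},\qquad \lim_{N\to\infty}Y_N(t)=We^{\lambda t}. \tag{4}
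$$

### Step 2. The epidemic solves it approximately

For $t\in\mathbb R\cup\{\infty\}$ let

$$
r_N(t)=\mathbb E\big|I_N(t)-\phi_N\big((m*I_N)(t)\big)\big|,
$$

where $(m*I_N)(\infty)=\mu I_N(\infty)$. We show that

$$
r_N(t)\le K\sqrt{\mathbb EI_N(t)}. \tag{5}
$$

Both sides vanish for $t<0$, so fix $t\in[0,\infty]$. Let $c_k$ indicate that particle $k$ is a contact born by time $t$, and let $i_k$ indicate that it is a case born by time $t$. For $t=\infty$, "born by time $t$" means ever born. Put $C=\sum_kc_k$.

*From cases to contacts.* We have

$$
C=1+\sum_ki_k\,\xi_k(t-b_k),\qquad (m*I_N)(t)=\sum_ki_k\,m(t-b_k).
$$

Thus $C=1+(m*I_N)(t)+M$, where

$$
M=\sum_ki_k\{\xi_k(t-b_k)-m(t-b_k)\}.
$$

These sums have at most $N$ non-zero terms. The pair $(i_k,b_k)$ is determined by the labels and $\xi_1,\dots,\xi_{k-1}$, and $\xi_k$ is independent of these. So the terms of $M$ are martingale differences, and

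$$
\mathbb EC\le1+\mu\,\mathbb EI_N(t),\qquad \mathbb EM^2\le\mathbb E\nu^2\cdot\mathbb EI_N(t). \tag{6}
$$

*From contacts to cases.* Put $q=1-1/N$ and

$$
n_k=N-(i_1+\dots+i_k),\qquad \eta_k=n_k-Nq^{c_1+\dots+c_k}.
$$

Let $\mathcal F_k$ be generated by all the $\xi_j$ and by $L_1,\dots,L_k$. Then $c_k$ is $\mathcal F_{k-1}$-measurable. Given $\mathcal F_{k-1}$, the variable $i_k$ is Bernoulli with mean $c_kn_{k-1}/N$. Therefore

$$
\mathbb E[\eta_k\mid\mathcal F_{k-1}]=q^{c_k}\eta_{k-1},\qquad \operatorname{Var}(\eta_k\mid\mathcal F_{k-1})\le c_k,
$$

and so $\mathbb E\eta_k^2\le\mathbb E\eta_{k-1}^2+\mathbb Ec_k$. Since $\eta_0=0$ and $|\eta_k|\le N$, summing and letting $k\to\infty$ gives

$$
\mathbb E\{I_N(t)-N(1-q^C)\}^2\le\mathbb EC.
$$

With $p=e^{-1/N}$, we also have

$$
0\le p^C-q^C\le(p-q)\sum_{j\ge0}q^j=N(p-q)\le\frac1{2N},
$$

so $|N(1-q^C)-\phi_N(C)|\le1$.

*Combining the two.* The Lipschitz property of $\phi_N$, the first bound in (6), and $I_N(t)\ge1$ give

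$$
r_N(t)\le\sqrt{\mathbb EC}+2+\mathbb E|M|\le K\sqrt{\mathbb EI_N(t)}+\mathbb E|M|. \tag{7}
$$

The second bound in (6) now proves (5). Since $\mathbb EI_N(t)\le\min(\kappa e^{\lambda t},N)$, it follows that

$$
\lim_{T\to\infty}\,\sup_N\int_T^\infty e^{-\lambda t}r_N(t)\,dt=0,\qquad r_N(\infty)=o(N). \tag{8}
$$

The remaining steps use the second moment assumption only through (8).

### Step 3. Stability

Put

$$
g_N(t)=e^{-\lambda t}\,\mathbb E|I_N(t)-Y_N(t)|,\qquad g(t)=\mathbb E|e^{-\lambda t}B(t)-W|.
$$

By (2) and (4), these functions are bounded on $\mathbb R$ by $\kappa+\mathbb EW$. By (1), $g(t)\to0$ as $t\to\infty$.

Fix $t$. Almost surely, the finitely many particles born by time $t$ have distinct labels for all large $N$, and then $I_N(t)=B(t)$. By (4) and dominated convergence, $g_N(t)\to g(t)$.

Let $X$ have the probability law $e^{-\lambda v}m(dv)$, so that $X>0$ and $\mathbb EX=m_*/\lambda<\infty$. By (4) and the Lipschitz property,

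$$
|I_N-Y_N|\le m*|I_N-Y_N|+|I_N-\phi_N(m*I_N)|.
$$

This holds pathwise, so the dependence between $W$ and the epidemic is irrelevant. Take expectations at time $s$ and multiply by $e^{-\lambda s}$:

$$
g_N(s)-\mathbb Eg_N(s-X)\le e^{-\lambda s}r_N(s).
$$

Integrate over $s\in[T,t]$. The left side telescopes to $H_N(t)-H_N(T)$, where

$$
H_N(t)=\mathbb E\int_{t-X}^tg_N(s)\,ds.
$$

Hence

$$
\sup_{t\ge T}H_N(t)\le H_N(T)+\int_T^\infty e^{-\lambda s}r_N(s)\,ds. \tag{9}
$$

By dominated convergence, $H_N(T)\to\mathbb E\int_{T-X}^Tg(s)\,ds$ as $N\to\infty$, and this limit tends to $0$ as $T\to\infty$. So (8) and (9) show that

$$
H_N(t_N)\to0\qquad\text{for every deterministic sequence }t_N\to\infty.
$$

Choose $h>0$ with $\mathbb P(X\ge h)>0$. Since $H_N(t)\ge\mathbb P(X\ge h)\int_{t-h}^tg_N(s)\,ds$, the integral of $g_N$ over $[t_N-h,t_N]$ also tends to $0$.

Let $\ell_N=\lambda^{-1}\log N$ and fix $A>0$. The interval $[\ell_N-A,\ell_N+A]$ is covered by a fixed number of intervals of length $h$, and on it $e^{-\lambda t}\ge e^{-\lambda A}/N$. Writing

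$$
x_N(s)=N^{-1}I_N(\ell_N+s),\qquad y(s)=N^{-1}Y_N(\ell_N+s)=f(We^{\lambda s}),
$$

we conclude that

$$
\mathbb E\int_{-A}^A|x_N(s)-y(s)|\,ds\to0\qquad\text{for every }A>0. \tag{10}
$$

### Step 4. Proof of (a)

It suffices to show that every subsequence has a further subsequence along which $\Delta_N=\sup_s|x_N(s)-y(s)|\to0$ almost surely. By (10) and the second part of (8), we can choose the further subsequence so that, almost surely,

$$
\int_{-A}^A|x_N-y|\,ds\to0\ \text{ for all }A\in\mathbb N,\qquad x_N(\infty)-\big(1-e^{-\mu x_N(\infty)}\big)\to0.
$$

Since $x_N$ is non-decreasing, $x_N(s)$ lies between its averages over $[s-\varepsilon,s]$ and $[s,s+\varepsilon]$. Since $y$ is continuous, it follows that $x_N(s)\to y(s)$ for every real $s$. Both functions vanish at $-\infty$. At $+\infty$ there are two cases.

- If $W=0$, then (1) gives $x_N(\infty)\le B(\infty)/N\to0=y(\infty)$.
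- If $W>0$, then $y(\infty)=f(\infty)>0$, and by (3) this number solves $z=1-e^{-\mu z}$. Every limit point of $x_N(\infty)$ solves the same equation and, by monotonicity, is at least $y(\infty)$. By strict concavity the equation has only one positive root. So $x_N(\infty)\to y(\infty)$.

Thus the monotone functions $x_N$ converge pointwise on $[-\infty,\infty]$ to the continuous function $y$. Such convergence is uniform, which proves (a).

### Step 5. Proof of (b)

On $\{W=0\}$, (1) shows that almost surely $\tau_N=\infty$, and hence $D_N=0$, for all large $N$.

On $\{W>0\}$, the times $\tau_N$ are finite and tend to infinity. From (1) and

$$
B(\tau_N-)\le\lfloor\sqrt N\rfloor\le B(\tau_N)
$$

we get $\theta_N:=We^{\lambda\tau_N}/\sqrt N\to1$ almost surely. At $t=\tau_N+\lambda^{-1}(\frac12\log N+u)$ we have $We^{\lambda t}/N=\theta_Ne^u$. Therefore

$$
D_N\le\Delta_N+\sup_u|\hat s(u+\log\theta_N)-\hat s(u)|.
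$$

The function $\hat s$ is bounded, monotone and continuous, and so uniformly continuous. By (a), $D_N\to0$ in probability. Since $D_N\le1$, we obtain $\delta_N\to0$.

Finally, take

$$
\widetilde A_N=\big\{\mathbb E[D_N\mid\mathcal H_N]\le\sqrt{\delta_N}\big\}.
$$

Both remaining assertions are Markov's inequality. This last argument uses only the value of $\mathbb ED_N$, so it applies on any probability space carrying the coupled processes. In particular, it applies when contact histories are assigned to all $N$ individuals in advance, as in [5]. $\qquad\blacksquare$

## 3. Removing the second moment assumption

Now assume only (H) and $\mathbb E[Z\log^+Z]<\infty$. Inequality (7) did not use a second moment. To complete the proof, it therefore suffices to recover (8) from a new bound on $\mathbb E|M|$.

For $a>0$, write $\xi_k(s)=\min(\xi_k(s),a)+(\xi_k(s)-a)^+$, and centre the two parts separately in $M$. The first parts give martingale differences with second moments at most $a\mu\,\mathbb Ei_k$. For the second parts use the triangle inequality. With $\gamma_a(s)=\mathbb E(\xi(s)-a)^+$, this gives

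$$
\mathbb E|M|\le\sqrt{a\mu\,\mathbb EI_N(t)}+2\,\mathbb E\sum_ki_k\,\gamma_a(t-b_k). \tag{11}
$$

For $t=\infty$, take $a=\sqrt N$. The right side of (11) is at most

$$
\sqrt\mu\,N^{3/4}+2N\,\mathbb E(\nu-\sqrt N)^+=o(N).
$$

With (7), this proves the second part of (8).

For $0\le t<\infty$, take $a=e^{\lambda t/2}$. Let $U$ be the measure with $U([0,t])=\mathbb EB(t)$. Since the cases are a subset of the particles, (2), (7) and (11) give

$$
r_N(t)\le Ke^{3\lambda t/4}+2R(t),\qquad R(t)=\int_{[0,t]}\mathbb E\big(\xi(t-b)-e^{\lambda t/2}\big)^+\,U(db).
$$

This bound does not depend on $N$, so it remains to show that $\int_0^\infty e^{-\lambda t}R(t)\,dt<\infty$.

Substitute $t=b+s$. Since $\xi(s)\le e^{\lambda s}Z$, the quantity $(\xi(s)-e^{\lambda(b+s)/2})^+$ vanishes unless $\lambda b\le\lambda s+2\log^+Z$. It is always at most $\xi(s)$. Also, integration by parts and (2) give

$$
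\int_{[0,x]}e^{-\lambda b}\,U(db)\le\kappa(1+\lambda x).
$$

By Tonelli's theorem,

$$
\int_0^\infty e^{-\lambda t}R(t)\,dt
\le\kappa\,\mathbb E\int_0^\infty e^{-\lambda s}\xi(s)\,\big(1+\lambda s+2\log^+Z\big)\,ds
\le\frac{2\kappa}{\lambda}\big(\mu+\mathbb E[Z\log^+Z]\big)<\infty.
$$

The second inequality uses $\mathbb E\xi(s)\le\mu$ and $\int_0^\infty e^{-\lambda s}\xi(s)\,ds=Z/\lambda$. This proves (8), and Steps 1, 3, 4 and 5 apply unchanged. $\qquad\blacksquare$
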